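\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FG}{\mathfrak g}
\newcommand{\FM}{\mathfrak m}
\newcommand{\G}{\Gamma}
\newcommand{\bp}{\mathbf p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
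\newtheorem{rem}[thm]{Remark}

\title{Pseudotropical curves of arbitrary genus with descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanzat and Polyak proved that a Lie-weighted count of rational plane curves with $n$ legs of
arbitrary real slopes through $n-1$ points does not depend on the points. We extend this to
every genus and to marked vertices of every valency. The multiplicity of a curve is a product
over its vertices, and the slopes along cycles are integrated over $\RR^2$ or summed over $\ZZ^2$.
For integer slopes this gives refined descendant invariants in all genera, answering a question
of Blechman and Shustin. For real slopes we also find all continuous weights of a marked vertex
that give an invariant count. The proof shows that wall-crossing is a Hamiltonian flow, so that
any trace for the corresponding bracket can serve as a weight. We obtain such traces from
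Calogero--Moser spaces.
\end{abstract}

\maketitle

\section{Introduction and main definitions}

\subsection{Motivation}
A plane pseudotropical curve is a balanced graph in the plane whose slopes may be arbitrary
real vectors. Lanzat and Polyak \cite{LP} introduced these curves and counted the rational ones
with $n$ prescribed legs through $n-1$ generic points. They proved that, with weights coming
from a quantum torus Lie algebra, the count does not depend on the points. They left open the
case of positive genus and the case of fewer marked points, which corresponds to descendant
invariants.

For integer slopes each of these extensions is known separately. Itenberg and Mikhalkin
\cite{IM} proved the invariance of the Block--G\"ottsche count \cite{BG} in every genus.
Blechman and Shustin \cite{BS}, extending \cite{GS}, constructed refined descendant invariants
in genus zero and asked how to define them in positive genus. With marked vertices of valency at
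most three this was done in genus one by Schroeter and Shustin \cite{ScS}. Shustin and
Sinichkin \cite{SS} treated any genus when there is a single trivalent marked vertex or the
points are in Mikhalkin position. They also showed that, on their moduli space of realizable
curves, no locally invariant count of that type exists in general. Kennedy-Hunt, Shafi and
Urundolil Kumaran \cite{KSU} proposed higher genus multiplicities through logarithmic
Gromov--Witten theory, noting that their argument does not suggest a product over vertices.

We make both extensions at once, for real and for integer slopes (Theorem \ref{thm: main}).
For every $k\ge2$ we construct a weight $W_k$ of a marked vertex. It is the Blechman--Shustin
weight in valency $k$, and it has correction terms in lower valencies. The count with weights
$W_{k_1},\dots,W_{k_m}$ is invariant for all $k_i$ and in every genus. Unlike in \cite{SS}, no
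realizability condition is imposed on the curves. For real slopes, linear combinations of the
$W_k$ are the only continuous weights with this property. We deal only with the Lie weights of
\cite{LP}, not with their other genus zero cycles, and we prove no correspondence with
algebraic curves.

\subsection{Structure of the paper}
Subsection \ref{subsec: definitions} sets up the enumerative problem. In Section
\ref{sec: bracket} we define a bracket by scattering a ray on a marked vertex. In Section
\ref{sec: invariance} we prove that traces for this bracket give invariant counts. Traces are
constructed in Section \ref{sec: integer} for integer slopes and in Section \ref{sec: real} for
real slopes. Section \ref{sec: enumeration} collects the results and compares them with the
known counts.

\subsection{Marked curves and their weighted count}
\label{subsec: definitions}
Let $A$ be $\RR^2$ or $\ZZ^2$. Put $a\times b=\det(a,b)$, fix $\hbar\in\CC$, and set
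\[
q^x=e^{\hbar x},\qquad [x]=\frac{q^{x/2}-q^{-x/2}}{\hbar}\qquad([x]=x\ \text{ if }\hbar=0).
\]
A tuple of vectors is \emph{balanced} if its sum is zero. Fix a balanced tuple
$\Delta=(\xi_1,\dots,\xi_n)$ of non-zero vectors of $A$.

\begin{defn}
An \emph{$m$-marked curve} consists of a connected metric graph $\G$ and a map $h:\G\to\RR^2$.
The graph has $n$ ordered legs and distinct marked vertices $z_1,\dots,z_m$ of valency at least
two; its other vertices have valency at least three, and multiple edges are allowed. The map is
affine on edges, has non-zero slopes in $A$, is balanced at all vertices, and has slope $\xi_j$
on the $j$-th leg. The curve is \emph{rigid} if every component of $\G\minus\{z_1,\dots,z_m\}$
is a tree with exactly one leg. We then direct each component towards its leg.
\end{defn}

A \emph{current} on $\G$ is a balanced assignment of slopes in $A$ extending $\Delta$. Currents
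form a torsor over $H_1(\G;A)$. An integral over the solutions of balancing equations means a sum
if $A=\ZZ^2$. If $A=\RR^2$ it means the Lebesgue integral for which the integer solutions of the
homogeneous equations have covolume one.

\begin{defn}
A \emph{weight of order at most $k$} is a symmetric function $W(a_1,\dots,a_r)$ of balanced
tuples of non-zero vectors of $A$ which vanishes unless $2\le r\le k$. We require it to be
Borel and bounded on bounded sets. For $A=\RR^2$ we call it \emph{continuous} if it extends
continuously to all balanced tuples.
\end{defn}

Up to normalization, the Blechman--Shustin weight of a $k$-valent vertex is (see \cite{KSU})
\begin{equation}\label{eq: mu}
\mu(a_1,\dots,a_k)=\frac1k\sum_{\pi\in S_k}q^{\frac12\sum_{i<j}a_{\pi(i)}\times a_{\pi(j)}} .
\end{equation}
An unmarked vertex with incoming slopes $a_1,\dots,a_r$ has the standard scattering multiplicity
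$\nu(a_1,\dots,a_r)$, recalled in \eqref{eq: nu} below. In particular $\nu(a,b)=[|a\times b|]$,
and $\nu=0$ if all the slopes are parallel. So a rigid curve of non-zero multiplicity is
determined by its graph, its current and the points $h(z_i)$.

\begin{defn}
For weights $W^1,\dots,W^m$ and distinct points $\bp=(p_1,\dots,p_m)$ put
\[
N_\Delta(W^1,\dots,W^m;\bp)=\sum_\G\frac1{|\Aut\G|}\int\ \prod_{i=1}^mW^i(z_i)
\prod_{v\text{ unmarked}}\nu(v).
\]
The sum is over the finitely many rigid graphs on which the weights can be non-zero. The integral
is over the currents realized by a curve with $h(z_i)=p_i$, and $W^i$ is evaluated on the slopes
leaving $z_i$.
\end{defn}

These currents form a bounded set, see \eqref{eq: bound} below, so the count is finite.

\section{Scattering diagrams and the bracket}
\label{sec: bracket}
In this section we study the rays passing near one marked point. We use the scattering diagrams
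of \cite{KS,GPS} in the refined form of \cite{FS}, with marked points emitting rays as in \cite{G}.

\subsection{Diagrams and trees}
Let $\FG$ be the Lie algebra with basis $L_a$, $a\in A\minus\{0\}$, and bracket
$[L_a,L_b]=[a\times b]L_{a+b}$. It has the invariant form $\langle L_a,L_b\rangle=\delta_{a+b,0}$.
For a set $I$ of directions, $\FG_I$ is spanned by the $L_a$ with direction in $I$.
Generators with parallel indices commute.

Coefficients are taken in a finite-dimensional local $\CC$-algebra $R$ with maximal ideal $\FM$.
A \emph{datum} is a finitely supported family $F=(F_a)$ in $\FM$. Functions of data that are
natural in $R$ are formal series in the variables $F_a$. A \emph{variation} is a lift to
$R[\eps]/(\eps^2)$.

A \emph{diagram} is a finite set of directed segments, rays and lines. Each is labelled by some
$cL_a$, with $c\in\FM$ and $a$ pointing along it, and labels add on overlaps. A path crossing such
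a piece from its right to its left acquires the factor $e^{cL_a}$, and the inverse factor in the
other direction. Later factors are written on the left.

At a point $x$, let $E_a$ be the total coefficient of $L_a$ leaving $x$, and $G_a$ that of
$L_{-a}$ arriving at $x$. The unbounded pieces define outgoing and incoming data at infinity in
the same way. Summing over the vectors $a$ of direction $\theta$, we write
\[
E_\theta=\sum E_aL_a,\qquad F_\theta=\sum F_aL_a,\qquad G_\theta=\sum G_aL_{-a}.
\]
The diagram is \emph{consistent} at $x$ if the holonomy $\prod_\theta e^{E_\theta-G_\theta}$
around $x$ is trivial. By induction on powers of $\FM$, this determines $E$ from $G$:
\begin{equation}\label{eq: nu}
E_b=G_{-b}+\sum_{r\ge2}\frac1{r!}\sum_{a_1+\dots+a_r=b}\nu(a_1,\dots,a_r)\,G_{-a_1}\cdots G_{-a_r}.
\end{equation}
This defines the symmetric functions $\nu$. Write $a_I=\sum_{i\in I}a_i$. Then $\nu$ is a
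homogeneous polynomial of degree $r-1$ in the numbers $[a_I\times a_J]$, with rational
coefficients depending only on the relative position of the directions $\pm a_I$.

By a \emph{tree} we mean a balanced plane tree directed towards one \emph{last edge}. Its leaves
start at marked points or come from infinity. We consider only trees with $\prod\nu(v)\ne0$.

\begin{lem}\label{lem: scattering}
Prescribe the outgoing data at $p_1,\dots,p_m$ and finitely many labelled rays coming from
infinity. There is a unique diagram with these inputs that is consistent away from the $p_i$.
It consists of the last edges of the trees avoiding the marked points, each continued until it
meets a marked point. The label of a tree is $\prod\nu(v)$ times the coefficients of its leaves,
divided by the number of its automorphisms.
\end{lem}

\begin{proof}
The sum over trees satisfies \eqref{eq: nu} at every unmarked point. If two solutions agree modulo
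$\FM^j$, then modulo $\FM^{j+1}$ the $L_a$-label of their difference is constant along lines of
direction $a$ away from the marked points. It vanishes where such a line starts, so it is zero.
\end{proof}

\begin{lem}\label{lem: flux}
Let a plane graph with legs $\xi_j$ be balanced except at univalent ends $x_\alpha$, with slopes
$a_\alpha$ leaving the ends. For a linear function $\ell$ and $c\in\RR$, writing $t_+=\max(t,0)$,
\[
\sum_{\ell(x_\alpha)=c}\ell(a_\alpha)_++\sum_{\ell(x_\alpha)>c}\ell(a_\alpha)\le\sum_j\ell(\xi_j)_+ .
\]
The inequality is strict if two legs on which $\ell$ has opposite signs are joined by a path.
\end{lem}

\begin{proof}
Add the balancing conditions above the level $c+\eps$. We find that the right side minus the
second sum equals $\sum|\ell(\xi(e))|$ over the edges $e$ crossing this level. The first sum
accounts for those of these edges that start at ends. A path between the two legs supplies another.
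\end{proof}

Cut a marked curve at its marked vertices and take $c=\ell(p_i)$. For generic $\ell$, and by
continuity for all $\ell$, we obtain
\begin{equation}\label{eq: bound}
\sum_{a\text{ leaving }z_i}\ell(a)_+\le\sum_j\ell(\xi_j)_+ .
\end{equation}

\subsection{The bracket and its traces}
Let $a$ have direction $\theta_0$. Let $S$ be the ordered product of the $e^{F_\theta}$ over either
of the intervals $(\theta_0,\theta_0+\pi)$ and $(\theta_0-\pi,\theta_0)$. Ordered factorizations are
unique, so there is a unique vector field $\{F_a,\cdot\}$ on data such that
\[
\{F_a,S\}=[S,L_{-a}]\ \text{ for both intervals},\qquad \{F_a,F_b\}=0\ \text{ if }a\times b=0 .
\]
We extend it to a biderivation and write
\begin{equation}\label{eq: beta}
\{F_a,F_b\}=\sum_{r\ge1}\frac1{r!}\sum_{c_1+\dots+c_r=a+b}\beta(a,b;c_1,\dots,c_r)F_{c_1}\cdots F_{c_r}
=[a\times b]F_{a+b}+\cdots .
\end{equation}
This is an analogue of the Poisson structure on Stokes data \cite{U,Bo}. The Jacobi identity will
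not be needed.

\begin{lem}\label{lem: beta}
The number $\sign(a\times b)\beta(a,b;c_1,\dots,c_r)$ is the sum of $\prod\nu(v)$ over the trees
with leaves $c_1,\dots,c_r$ at the origin and one leaf of slope $-a$ coming from infinity along a
fixed line, on the side of the origin to which $b$ points. If $\beta\ne0$, then
$\sum\ell(c_j)_+\le\ell(a)_++\ell(b)_+$ for every linear $\ell$, strictly if $\ell(a)\ell(b)<0$.
\end{lem}

\begin{proof}
Emit $F$ from the origin and label the line by $\eps L_{-a}$, $\eps^2=0$. Comparing a small and a
large semicircle in the half-plane of the line, we see that the outgoing product at infinity is
$e^{-\eps L_{-a}}Se^{\eps L_{-a}}$ for the first interval and $e^{\eps L_{-a}}Se^{-\eps L_{-a}}$
for the second. Now apply Lemmas \ref{lem: scattering} and \ref{lem: flux}.
\end{proof}

A \emph{step function} on the circle of directions has finitely many jumps. We denote its
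one-sided limits by $\phi_{\theta\pm}$.

\begin{lem}\label{lem: phi}
Let $\dot F$ be a variation of $F$, and let $\phi$ be a step function with values in
$R\otimes\FG$ such that
\begin{equation}\label{eq: phi}
\phi_{\theta+}=\Ad(e^{F_\theta})\phi_{\theta-}+\dot F_\theta .
\end{equation}
For $a$ of direction $\theta$ put $\lambda_a=\langle\phi_{\theta+},L_a\rangle=\langle\phi_{\theta-},L_a\rangle$.
Then $\dot F_b=-\sum_a\lambda_a\{F_a,F_b\}$. Moreover, the bracket is antisymmetric.
\end{lem}

\begin{proof}
Fix $a$ of direction $\theta_0$ and take $\dot F=-\{F_a,F\}$. Start with the value $L_{-a}$ at
$\theta_0$ and continue by \eqref{eq: phi}. After each half-turn the value is
$\Ad(S)L_{-a}+\dot SS^{-1}=L_{-a}$, so we get a solution $\phi^a$ on the whole circle. On each of
the two open half-circles $I$ it lies in $L_{-a}+\FM\FG_I$. Hence $\lambda_b(\phi^a)=\delta_{ab}$.

By linearity it remains to show that $\lambda=0$ implies $\phi=0$. Suppose $\phi\equiv0$ modulo
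$\FM^j$. Modulo $\FM^{j+1}$ its $L_{-b}$-component can jump at only one direction, so it is
constant, and it equals $\lambda_b=0$.

Finally, the jumps of $\langle\phi^a,\phi^b\rangle$ add up to $-\{F_b,F_a\}-\{F_a,F_b\}$,
and their sum must vanish.
\end{proof}

We regard a weight as a function of balanced monomials $F_{a_1}\cdots F_{a_r}$. When we apply it to
$\{F_a,F_b\}$ times a monomial, the inner sum in \eqref{eq: beta} is replaced by the integral.

\begin{defn}
A weight $W$ is a \emph{trace} if $W(\{F_a,M\})=0$ whenever the monomial $F_aM$ is balanced.
\end{defn}

By antisymmetry $\{M,M'\}=\sum_a\{F_a,M'\,\partial M/\partial F_a\}$. So a trace vanishes on
$\{M,M'\}$ whenever $MM'$ is balanced.

\subsection{Passing a point on either side}
The \emph{moment} of an edge of slope $a$ through $x$ is $x\times a$. Moments add at vertices.
Emit $F$ from the origin and send in lines with total datum $G$, all of positive moment. Then all
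edges other than the emitted rays have positive moment. Denote the outgoing datum at infinity by
$\Psi^+(F,G)$, and define $\Psi^-(F,G)$ using negative moments.

\begin{lem}\label{lem: gauge}
We have $E=\Psi^+(F,G)$ if and only if there is a step function $g$, with
$g_\theta\in\exp\FM\FG_{(\theta,\theta+\pi)}$ away from its jumps, such that
\begin{equation}\label{eq: gauge}
g_{\theta+}\,e^{F_\theta}=e^{E_\theta-G_\theta}\,g_{\theta-}.
\end{equation}
The same holds for $\Psi^-$ with the interval $(\theta-\pi,\theta)$. In particular $\Psi^\pm$ do
not depend on the lines.
\end{lem}

\begin{proof}
The holonomy along the radial ray of direction $\theta$ is such a function. If two solutions
$(g,E)$ agree modulo $\FM^j$, then modulo $\FM^{j+1}$ the $L_a$-component of the difference of the
two $g$'s jumps only at the direction of $a$. It is therefore constant, and it vanishes on a
half-circle. So the solution is unique.
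\end{proof}

For variations $V,V'$ put $\omega(V,V')=\sum_a(VG_a\,V'E_a-VE_a\,V'G_a)$.

\begin{prop}\label{prop: key}
Let $E=\Psi^+(F,G)=\Psi^-(\bar F,G)$, and let $V$ be a variation preserving these equations with
$V\bar F=0$. There is a finitely supported family $(\lambda_a)$ such that
\[
VF_b=-\sum_a\lambda_a\{F_a,F_b\},\qquad \omega(V,V')=\sum_a\lambda_a\,V'F_a
\]
for every variation $V'$ preserving the equation $E=\Psi^+(F,G)$.
\end{prop}

\begin{proof}
Let $g,\bar g$ be given by Lemma \ref{lem: gauge}, and put
\[
\psi=(V\bar g)\bar g^{-1},\qquad\chi=(V'g)g^{-1},\qquad\phi=\Ad(g^{-1})\bigl(\psi-(Vg)g^{-1}\bigr).
\]
Then $\phi=(Vu)u^{-1}$ for $u=g^{-1}\bar g$, and $u_{\theta+}e^{\bar F_\theta}=e^{F_\theta}u_{\theta-}$.
So $\phi$ satisfies \eqref{eq: phi} with $\dot F=VF$, and Lemma \ref{lem: phi} gives $\lambda$ and
the first formula.

Fix $\theta$ and drop it from the notation. By \eqref{eq: gauge}, $\gamma=e^Gg_+=e^Eg_-e^{-F}$. The first
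expression lies in $\exp\FM\FG_{(\theta,\theta+\pi]}$ and the second in $\exp\FM\FG_{[\theta,\theta+\pi)}$,
so $\gamma\in\exp\FM\FG_{(\theta,\theta+\pi)}$. Likewise
$\bar\gamma=e^{-G}\bar g_-=e^{-E}\bar g_+e^{\bar F}\in\exp\FM\FG_{(\theta-\pi,\theta)}$. Put
$y=(V'\gamma)\gamma^{-1}$ and $x=\Ad(e^{E+G})\bigl((V\bar\gamma)\bar\gamma^{-1}\bigr)$. The invariance of the form gives
\begin{align*}
\langle\psi_+,\chi_+\rangle&=\langle VE+x,\,-V'G+y\rangle=-\langle VE,V'G\rangle+\langle x,y\rangle,\\
\langle\psi_-,\chi_-\rangle&=\langle VG+x,\,-V'E+y+\Ad(\gamma)V'F\rangle\\
&=-\langle VG,V'E\rangle+\langle x,y\rangle+\langle VG+x,\Ad(\gamma)V'F\rangle .
\end{align*}
We have $\Ad(\gamma)\phi_+=VE+x+VG-(V\gamma)\gamma^{-1}$, and $\FG_{[\theta,\theta+\pi)}$ is isotropic.
Hence the last term equals $\langle\phi_+,V'F\rangle$. The jumps of $\langle\psi,\chi\rangle$ sum to
zero, which is the second formula.
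\end{proof}

\section{Wall-crossing and invariance}
\label{sec: invariance}
In positive genus many edges may contract on the same wall. In this section we treat all walls at
once, without classifying them.

\subsection{Cutting a curve into trees}
Emit data $E=(E_{i,a})$ from $p_1,\dots,p_m$, with nothing coming from infinity. Let $\Phi_\bp(E)$
be the outgoing datum at infinity and $G_i(E)$ the incoming datum at $p_i$. For a finite list
$\alpha$ of leaves $(i,a)$ and a series $f$, let $f(\alpha)$ be the corresponding partial derivative
of $f$ at zero. For a datum-valued series we take the component whose index is the sum of the slopes
in $\alpha$. Thus $\Phi_\bp(\alpha)$ is the weighted number of trees with leaves $\alpha$ that avoid
the marked points.

Call a tree \emph{closed} if its last edge has positive length and ends at a marked point. Let $d_k$
be the sum of the slopes leaving its ends at $p_k$, the end of the last edge included. For any vector
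field $u$ on the plane and any bilinear form $B$, balancing gives
\begin{equation}\label{eq: parts}
\sum_kB(u(p_k),d_k)=-\sum_eB\bigl(u(e^+)-u(e^-),\xi(e)\bigr),
\end{equation}
where the edge $e$ runs from $e^-$ to $e^+$ and has length $l_e$. In particular,
\begin{equation}\label{eq: energy}
\sum_kp_k\times d_k=0,\qquad -\sum_kp_k\cdot d_k=\sum_el_e|\xi(e)|^2=:\mathcal E>0 .
\end{equation}

Contract the components of $\G\minus\{z_i\}$ to vertices $T_1,\dots,T_n$. This gives a connected
bipartite graph $\cG$ on the $z_i$ and the $T_j$, with the leg $\xi_j$ at $T_j$ and with the same
currents as $\G$. A subset of the edges at some $T_j$ and a choice of the final marked point determine
the vectors $d_k$, as affine functions of the current.

We say that $\bp$ is in \emph{general position} if $\sum p_k\times d_k=0$ implies that all $d_k$
vanish, for all such choices and almost all currents satisfying \eqref{eq: bound}. This holds outside
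finitely many hyperplanes. Indeed, for $A=\ZZ^2$ there are finitely many currents. For $A=\RR^2$ we
only need finitely many affine functions of the current not to vanish identically.

By \eqref{eq: energy}, in general position no closed tree occurs for almost all currents. Hence
\begin{equation}\label{eq: cut}
N_\Delta(W^1,\dots,W^m;\bp)=\sum_\cG\frac1{|\Aut\cG|}\int\prod_iW^i(z_i)\prod_j\Phi_\bp(\alpha_j),
\end{equation}
where $\alpha_j$ is the list of edges at $T_j$.

\subsection{Rotating the points}
Identify $\RR^2$ with $\CC$. Join two configurations by a path $\tilde\bp(t)$, $0\le t\le\pi$, of
distinct points given by trigonometric polynomials. Put $\bp(t)=e^{iKt}\tilde\bp(t)$, where $K$ is
a large even integer. Then $\dot p_k=iKp_k+u(p_k)$ for a vector field $u$ with Lipschitz constant
$C$ independent of $K$ and $t$. By \eqref{eq: parts}, every closed tree at time $t$ satisfies
\begin{equation}\label{eq: positive}
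\sum_k\dot p_k\times d_k\ge(K-C)\,\mathcal E>0 .
\end{equation}
This remains true if some edges other than the last have length zero.

If the tree ends at $p_i$, then $\sum p_k\times d_k$ is the moment of its last edge about $p_i$.
So every ray crosses a marked point from negative to positive moment. Also, the times at which some
tree with leaves in a given list $\alpha$ is closed are zeros of non-zero trigonometric polynomials.
Their number is bounded in terms of the path and the length of $\alpha$.

The existence of a tree is described by linear equations and inequalities in $\bp$, and its vertices
are linear in $\bp$. Hence $\Phi_{\bp(t)}(\alpha)$ is a step function of $t$. Denote the one-sided
limits by $\Phi_t^\pm$.

Fix $t$, and for a parameter $\tau$ consider the equations at $\bp(t)$
\begin{equation}\label{eq: sigma}
E_i=\Psi^\pm\bigl(F_i,\tau G_i(E)\bigr),\qquad i=1,\dots,m.
\end{equation}
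Their linear part is $E_{i,a}=F_{i,a}+\tau E_{k,a}$, where $p_k$ is the marked point preceding $p_i$
on the line of direction $a$; the last term is absent if there is none. This is unipotent. So iteration
gives a unique solution $E=\sigma^\pm_\tau(F)$, and also its inverse, with coefficients polynomial in $\tau$.

\begin{lem}\label{lem: two scales}
$\Phi^\pm_t=\Phi_{\bp(t)}\circ\sigma_1^\pm$.
\end{lem}

\begin{proof}
Emit $F$ from $\bp(t')$ and let $t'\to t\pm0$. For $t'$ near $t$ no tree is closed, so the diagram
consists of rays, and these converge. Only parallel rays can exchange their order along a fixed generic
circle, so the limit is consistent away from the marked points. Let $E_i$ be its outgoing datum at
$p_i$. By Lemma \ref{lem: scattering}, its incoming datum at $p_i$ is $G_i(E)$, and
$\Phi^\pm_t(F)=\Phi_{\bp(t)}(E)$.

Now keep only those rays at time $t'$ whose limits contain $p_i$. Extend backwards to infinity the ones
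whose limits do not start at $p_i$. In a small fixed disc around $p_i$ nothing has changed, and outside
it non-parallel pieces do not meet. So this diagram is consistent away from $p_i(t')$. It emits $F_i$,
and its data at infinity are $E_i$ and $G_i(E)$. By \eqref{eq: positive} all its incoming lines have
moments of sign $\pm$ about $p_i(t')$. Thus \eqref{eq: sigma} holds with $\tau=1$.
\end{proof}

\subsection{The Hamiltonian of a wall}

\begin{lem}\label{lem: H}
There is a series $H$ without constant term such that $G_{i,a}(E)=\partial H/\partial E_{i,a}$.
\end{lem}

\begin{proof}
Take two variations of the emitted data, and let $\omega_x$ be the value of $\omega$ on the induced
variations at a vertex $x$ of the diagram. At an unmarked vertex we have
$E=\Psi^+(0,G)=\Psi^-(0,G)$, because \eqref{eq: gauge} with $F=0$ implies consistency. There
$\omega_x=0$ by Proposition \ref{prop: key}. A bounded segment contributes opposite amounts to
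$\omega$ at its two ends. An unbounded one contributes nothing, since it carries no incoming label.
Hence $\sum_i\omega_{p_i}=0$, that is, the form $\sum G_{i,a}\,dE_{i,a}$ is closed. The homogeneous
part of $H$ of degree $r$ is that of $\frac1r\sum E_{i,a}G_{i,a}$.
\end{proof}

\begin{prop}\label{prop: flow}
Put $H_{t,\tau}=H\circ\sigma_\tau^+$ and $f_{t,\tau}=\Phi_t^-\circ(\sigma_\tau^-)^{-1}\circ\sigma_\tau^+$. Then
\[
f_{t,0}=\Phi^-_t,\qquad f_{t,1}=\Phi_t^+,\qquad\partial_\tau f_{t,\tau}=\{H_{t,\tau},f_{t,\tau}\},
\]
where the bracket is the sum of the brackets at the $m$ marked points.
\end{prop}

\begin{proof}
The first two equalities follow from $\sigma_0^\pm=\mathrm{id}$ and Lemma \ref{lem: two scales}. Let
$E=\sigma^+_\tau(F)=\sigma_\tau^-(\bar F)$ and $G=\tau\,\partial H/\partial E$. Let $V$ be the derivative
in $\tau$ at fixed $\bar F$, and $V'$ any variation at fixed $\tau$. The Hessian of $H$ is symmetric, so
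$\sum_i\omega_{p_i}(V,V')=V'H$. Therefore $\lambda_{i,a}=\partial H_{t,\tau}/\partial F_{i,a}$ in
Proposition \ref{prop: key}, and $VF=-\{H_{t,\tau},F\}$. It remains to note that $V$ annihilates
$f_{t,\tau}(F)=\Phi_t^-(\bar F)$.
\end{proof}

Let $\cG'$ be a bipartite graph as above, with one extra vertex $T_0$ that carries no leg. On its
currents define
\[
c=\sum_{0\le t\le\pi}\int_0^1H_{t,\tau}(\alpha_0)\prod_{j=1}^nf_{t,\tau}(\alpha_j)\,d\tau .
\]

\begin{lem}\label{lem: finite}
The function $c$ is Borel and bounded, and its support is bounded.
\end{lem}

\begin{proof}
If no tree with leaves in $\alpha_0$ is closed at time $t$, then $G_i(F)=0$ and $\sigma_\tau^+(F)=F$
for data given by square-zero variables attached to these leaves. So $H_{t,\tau}(\alpha_0)=0$, and only
boundedly many $t$ contribute. By construction each factor is a polynomial in $\tau$ and the numbers
$[a_I\times a_J]$. Finitely many polynomials occur, each on a set semialgebraic in the slopes and $e^{it}$.
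So $c$ is Borel and locally bounded.

Fix $t$, $i$ and a linear function $\ell$ separating the marked points. Give $F_{k,a}$ and $E_{k,a}$ the
degree $\ell(a)$ if $\ell(p_k)>\ell(p_i)$, the degree $\ell(a)_+$ if $k=i$, and the degree $0$ otherwise.
By Lemma \ref{lem: flux}, the $b$-component of $\Phi_{\bp(t)}$ has degree at most $\ell(b)_+$, the series
$H$ has degree at most $0$, and $G_{k,a}$ has degree at most $-\deg F_{k,a}$. A monomial
$\prod F_c\prod G_a$ in the $b$-component of $\Psi^\pm$ satisfies
\[
\sum c=b+\sum a,\qquad \sum\ell(c)_+\le\ell(b)_++\sum\ell(a)_+ .
\]
So the substitutions $\sigma_\tau^\pm$ and their inverses do not raise the degree. The product in the
definition of $c$ thus has degree at most $\sum_j\ell(\xi_j)_+$. For a current, which is balanced at
every $z_k$, this is the inequality \eqref{eq: bound}.
\end{proof}

\subsection{Invariance of the count}

\begin{thm}\label{thm: invariance}
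If $W^1,\dots,W^m$ are traces, then $N_\Delta(W^1,\dots,W^m;\bp)$ is the same for all $\bp$ in general position.
\end{thm}

\begin{proof}
Join $\bp$ to $\bp'$ as above. For almost every current on $\cG$ the product $\prod_j\Phi_{\bp(t)}(\alpha_j)$
has no jump at the endpoints. By Proposition \ref{prop: flow}, its total change is
\[
\sum_t\int_0^1\sum_j\{H_{t,\tau},f_{t,\tau}\}(\alpha_j)\prod_{l\ne j}f_{t,\tau}(\alpha_l)\,d\tau .
\]
By the Leibniz rule, $\{H_{t,\tau},f_{t,\tau}\}(\alpha_j)$ is the sum of the terms
\[
H_{t,\tau}\bigl(\alpha'\cup(i,a)\bigr)\,f_{t,\tau}\bigl(\alpha''\cup(i,b)\bigr)\,\beta(a,b;\gamma)
\]
over $i$ and over the splittings $\alpha_j=\alpha'\sqcup\alpha''\sqcup\gamma$, where $\gamma$ is a non-empty
list of leaves at $p_i$. The vectors $a$ and $b$ are determined by balancing.

Such a term defines a graph $\cG'$, with the edges $\alpha'\cup(i,a)$ at $T_0$ and $\alpha''\cup(i,b)$ at
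$T_j$. This graph is connected if and only if $\cG$ is. A current on $\cG$ amounts to a current on $\cG'$
together with a tuple $\gamma$ of sum $a+b$. This identification is defined over $\ZZ$, so it preserves
the measures. By Lemmas \ref{lem: beta} and \ref{lem: finite} we may integrate over $\gamma$ first.
Then \eqref{eq: cut} gives
\[
N_\Delta(\bp')-N_\Delta(\bp)=\sum_{\cG'}\frac1{|\Aut\cG'|}\int c\,\sum_iW^i(\{M_i^0,M_i\})\prod_{k\ne i}W^k(M^0_kM_k).
\]
Here $M_i^0$ is the product of the $F_a$ over the edges from $z_i$ to $T_0$, and $M_i$ is the product over
the other edges at $z_i$. Every term vanishes, since $W^i$ is a trace.
\end{proof}

Let $W_2$ be the weight equal to $1$ on pairs and to $0$ on longer tuples. It is a trace, because
$[a\times b]+[a\times c]=0$ when $a+b+c=0$. For real slopes the theorem has a converse.

\begin{prop}\label{prop: converse}
Let $A=\RR^2$ and let $W$ be a continuous weight. If $N_\Delta(W,W_2;\bp)$ is independent of $\bp$ in
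general position for every $\Delta$, then $W$ is a trace.
\end{prop}

\begin{proof}
Take a generic $\Delta$ with $n\ge3$, and rotate $p_2$ around $p_1$ through the direction of $\xi_1$.
A closed tree lies in the segment $p_1p_2$, so it is a single edge. Hence $\Phi_\bp(\alpha_j)$ can jump
only if $\alpha_j$ has several leaves, one of which has the direction of $\xi_1$ at $p_1$ or of $-\xi_1$
at $p_2$. Outside a null set of currents this leaf is a bridge of $\cG$ separating the first leg from the others.

If the bridge is at $z_1$, then $T_1$ has the leaves $(1,\xi_1)$ and $(2,\pm a)$. There is no such tree,
since it would have to cross the line $p_2+\RR a$ twice. If the bridge is at $z_2$, then the first leg
starts at $p_2$, and the opposite ray absorbs some rays from $p_1$ and becomes another leg. The remaining
legs start at $p_1$. By Lemma \ref{lem: beta}, the jump of the count is
$W(\{F_{\xi_1},F_{\xi_2}\cdots F_{\xi_n}\})$. So this vanishes for generic $\Delta$. By \eqref{eq: B}
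below it is continuous in $\Delta$.
\end{proof}

\section{Traces for integer slopes}
\label{sec: integer}
In this section $A=\ZZ^2$, so all brackets $\{F_a,F_b\}$ are polynomials. We show that a trace is
determined by its values on horizontal vectors, and then we find suitable values.

\subsection{Reduction to horizontal vectors}
From now on the \emph{degree} of a monomial is the number of its factors. Its \emph{height} is the sum
of the positive second coordinates of its vectors.

\begin{lem}\label{lem: reduction}
Suppose that all $[j]$, $j\ge1$, are invertible in the $\QQ$-algebra of coefficients. Every balanced
monomial of degree $r$ is a linear combination of horizontal monomials of degree at least $r$ and of
brackets $\{M,M'\}$ with $\deg M+\deg M'>r$.
\end{lem}

\begin{proof}
We use induction on the height $d>0$. Let $P_0$ be the ring of horizontal polynomials. Let $P_d$ be
spanned by the monomials of height $d$ in vectors of the open upper half-plane. The operators
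$\delta_j=\{F_{(j,0)},\cdot\}$ preserve $P_d$ and do not lower the degree. They commute, since they are
conjugations by commuting elements.

Pass to the associated graded space for the degree, and encode $\prod F_{(u_i,d_i)}$ by $\prod x_i^{u_i}$.
Then $\delta_j/[j]$ is multiplication by $\sum_i x_i^j\,[jd_i]/[j]$. This is the $j$-th power sum of the
$d$ quantities $x_iq^{(d_i-1)/2-l}$, $0\le l<d_i$. Their product is a polynomial in the positive power
sums, and its inverse is a polynomial in the negative ones. So some polynomial $U$ in the $\delta_j$,
without constant term, acts as the identity on the associated graded space. Then $(1-U)^d=0$ on $P_d$.
Thus $\sum_j\delta_j\rho_j=1$ on $P_d$, for some polynomials $\rho_j$ in the $\delta$'s.

On $P_0\otimes P_d$ put $\mathsf D=\sum_j\partial/\partial F_{(j,0)}\otimes\delta_j$ and
$\mathsf L=\sum_jF_{(j,0)}\otimes\rho_j$. Then $\mathsf D(h\otimes g)=\{h,g\}$, the operator $\mathsf D$ is
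locally nilpotent, and $[\mathsf D,\mathsf L]=1$. Hence every monomial $y$ equals $\mathsf Dy'$, where
\[
y'=\sum_{i\ge0}\frac{(-1)^i}{(i+1)!}\,\mathsf L^{i+1}\mathsf D^iy=\sum h\otimes g
\]
has only terms of degree greater than $\deg y$.

Write the given monomial as $yM_-$, where $M_-$ collects the vectors of the lower half-plane. Then
\[
yM_-=\sum\bigl(\{hM_-,g\}-h\{M_-,g\}\bigr).
\]
The last term has degree at least $r$. Its height is less than $d$ by the strict inequality in
Lemma \ref{lem: beta}.
\end{proof}

\subsection{Almost commuting matrices}
Let $\hbar\ne0$, and let $X,Y\in GL_N(\CC)$ satisfy
\begin{equation}\label{eq: rank}
\rank(q^{1/2}XY-q^{-1/2}YX)\le1 .
\end{equation}
We recall some facts about the free group on $X,Y$, see \cite{OZ}. Conjugacy classes of its primitive
elements correspond bijectively to primitive vectors $c\in\ZZ^2$. The class of $c$ contains a word $X_c$
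whose monotone lattice path stays within a uniformly bounded distance of $[0,c]$. Automorphisms of
determinant one preserve the conjugacy class of the commutator, and hence \eqref{eq: rank}. Put
\begin{equation}\label{eq: FXY}
F_{jc}(X,Y)=-\hbar^2\,\frac{[j]}j\,\Tr X_c^{\,j},\qquad j\ge1 .
\end{equation}

\begin{prop}\label{prop: twist}
Let $j\ge1$, and let the dot denote the derivative along $\dot X=0$, $\dot Y=X^{-j}Y$. After the substitution
\eqref{eq: FXY} we have $\{F_{(-j,0)},F_b\}=-[j]\,\dot F_b$ for all $b$.
\end{prop}

The element $K$ in the proof is modelled on the formulas for Calogero--Moser spaces in \cite{W,BC}.

\begin{proof}
Realize $L_a$ as $z^a/\hbar$, where $z^az^b=q^{a\times b/2}z^{a+b}$. For a positive basis $a,b$ of $\ZZ^2$
put $P=q^{-1/2}Xz^a$ and $Q=q^{1/2}Yz^b$. Write $PQ-QP=vw$, where $w$ is a constant row and $v$ is a
constant column times $z^{a+b}$. In the ring of series supported in the cone spanned by $a,b$, set
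\[
K=K(X,Y;a,b)=1+w(1-P)^{-1}(1-Q)^{-1}v .
\]
Put $R=(1-PQ)^{-1}$, $R'=(1-QP)^{-1}$, $\alpha=P(1-P)^{-1}$ and $\gamma=Q(1-Q)^{-1}$. The pair $(X,XY)$
in the basis $a,a+b$ gives the elements $P,PQ$. The pair $(XY,Y)$ in the basis $a+b,b$ gives
$z^bPQz^{-b},Q$. Using $RP=PR'$ and $QR=R'Q$, we get
\[
K(X,XY;a,a+b)=1+w\alpha R'v,\qquad K(XY,Y;a+b,b)=1+wR'\gamma v .
\]
Since $R-R'=RvwR'=R'vwR$ and $R-PR'Q=1$,
\[
(1+w\alpha R'v)(1+wRv)(1+wR'\gamma v)=1+w\bigl((1+\alpha)R(1+\gamma)-\alpha R'\gamma\bigr)v=K .
\]
The middle factor is $\det(1-QP)/\det(1-PQ)$. By \eqref{eq: FXY} it equals $e^{-F_\theta}$ for the
direction $\theta$ of $a+b$. Iterating, we see that $K=S^{-1}$, where $S$ is the ordered product of the
$e^{F_\theta}$ over the open cone.

Take the standard basis and put $x=z^{(1,0)}$. Both the dot and $[x^j,\cdot]$ annihilate $P,w$ and
multiply $Q,v$ on the left by some $\zeta$. For the dot $\zeta=X^{-j}$, and for the commutator
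$\zeta=(1-q^{-j})x^j=\hbar[j]X^{-j}P^j$. Such a derivation sends $K$ to
\[
w(1-P)^{-1}(1-Q)^{-1}\zeta(1-Q)^{-1}v=Kw(1-Q)^{-1}(1-P)^{-1}\zeta(1-Q)^{-1}v .
\]
Therefore
\[
[x^j,K]-\hbar[j]\dot K=-\hbar[j]\,K\cdot w(1-Q)^{-1}X^{-j}(1+P+\dots+P^{j-1})(1-Q)^{-1}v .
\]
The series to the right of $K$ is supported on vectors $c$ with $0<c_1\le jc_2$. The factors of $K$ with
these directions are the rightmost ones, so only they are affected. This proves the statement for $b$ with
$b_1>jb_2>0$, provided that all variables of the polynomial $\{F_{(-j,0)},F_b\}$ lie in the open quadrant.

For any $b$ with $b_2>0$, both conditions hold in the basis $(1,0),(-l,1)$ with $l$ large. Passing to the
pair $(X,X^{-l}Y)$ does not change the form of the dot, so the statement holds for $b$.

For $b_2<0$, reflect in the horizontal axis and replace $(Y,\hbar)$ by $(Y^{-1},-\hbar)$. This changes the
sign of the bracket, since $z^{(c_1,c_2)}\mapsto z^{(c_1,-c_2)}$ is an anti-automorphism. It also changes
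the sign of the dot on conjugation invariant functions. For $b_2=0$ both sides vanish.
\end{proof}

\subsection{Integration over unitary pairs}
Let $\hbar=i\eta$ with $0<\eta<2\pi/N$. We use the following results of Feh\'er and Klim\v c\'\i k \cite{FK}.
The pairs in $SU(N)^2$ satisfying \eqref{eq: rank}, modulo conjugation, form a compact symplectic manifold.
Automorphisms of the free group of determinant one act on it symplectically. The Hamiltonian flow of a class
function $h(X)$ is $Y\mapsto Ye^{-t\nabla h(X)}$. Finally, the manifold is toric, and up to a constant factor
its moment map is given by the gaps $\theta_{l+1}-\theta_l$ between consecutive eigenvalues $e^{i\theta_l}$ of
$X$. The gaps fill the simplex where all $N$ of them are at least $\eta$ and their sum is $2\pi$. So they are
uniformly distributed under the Liouville measure.

Let $Z_N$ be the integral of a balanced polynomial in the functions \eqref{eq: FXY}. It vanishes on all
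balanced brackets $\{F_a,M\}$. Indeed, by symmetry we may take $a=(-j,0)$ and apply Proposition
\ref{prop: twist}. The traceless part of $X^{-j}$ gives a complex combination of Hamiltonian fields. The
scalar part annihilates $M$, because the sum of the vectors of $M$ is horizontal.

In the variables $f_a=F_a/\hbar$, the operators $\{F_a,\cdot\}$ multiplied by $\hbar$ are defined over
$\QQ(q^{1/2})$. Let $J$ be the space of balanced horizontal polynomials in the $f_a$ over this field,
without constant term, on which every $Z_N$ vanishes for almost all $\eta$. A series $\cW$ in variables
$w_j$, $j\ne0$, defines the functional
\[
f_{(j_1,0)}\cdots f_{(j_r,0)}\longmapsto\partial_{w_{j_1}}\cdots\partial_{w_{j_r}}\cW(0).
\]
Call $\cW$ \emph{admissible} if this functional vanishes on $J$. By Lemma \ref{lem: reduction}, it then extends
uniquely to a functional on balanced polynomials without constant term that vanishes on brackets. The extension
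is $SL_2(\ZZ)$-invariant, since it vanishes on the common kernel of the $Z_N$.

Put $w=\sum w_jx^j$ and $D=x\partial_x$, and let $\oint$ denote the constant term in $x$. Let $\lambda(t,w)$ be
the eigenvalue of the operator
\begin{equation}\label{eq: Lax}
D+tq^D+w
\end{equation}
on Laurent polynomials which deforms the eigenvalue $t$ of the function $1$ at $w=0$. Its coefficients as a
series in $w$ are rational functions of $t$, with denominators built from $j+t(q^j-1)$, $j\ne0$.

\begin{lem}\label{lem: eigenvalue}
All powers of $\lambda(t,w)$ are admissible.
\end{lem}

\begin{proof}
We may take finitely many nilpotent $w_j$. By \eqref{eq: FXY},
\[
\exp\sum_j w_jf_{(j,0)}=\prod_{l=1}^Ne^{u(e^{i\theta_l})},\qquad u=-\sum_j\frac{q^{j/2}-q^{-j/2}}j\,w_jx^j .
\]
Write $e^u=\sum U_jx^j$. The balanced part of the product is the sum of
$\prod_lU_{M_{l-1}-M_l}e^{iM_l(\theta_{l+1}-\theta_l)}$ over the cyclic sequences $M\in\ZZ^N$, taken modulo a
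common shift. Put $L=2\pi-N\eta$. By the Hermite--Genocchi formula, the integral of the exponential factor over
the simplex is a constant times
\[
\sum_{c\in\ZZ}\Res_{\zeta=c}\ e^{iL\zeta}\prod_l\frac{q^{M_l}}{\zeta-M_l}.
\]
Since $e^{iL}q^N=1$, a shift of $M$ moves each residue to $\zeta=0$. So the generating series of $Z_N$ is
proportional to
\[
\Res_{\zeta=0}\,e^{iL\zeta}\Tr T^N,\qquad T=(\zeta-D)^{-1}q^De^u .
\]
Only sequences passing through $0$ contribute to the polar part. We may therefore truncate to the modes $x^c$
with $|c|$ bounded. As a function of $\eta$, $L$ is transcendental over $\CC(q^{1/2})$. Hence every coefficient
of the polar part of $\Tr T^N$ at $\zeta=0$ is admissible. Now
\[
\sum_{N\ge1}\frac{t^N}N\Tr T^N=-\log\det(1-tT)=-\sum_c\log\frac{\zeta-\lambda_c}{\zeta-c},
\]
where $\lambda_c=c+O(t)$ are the eigenvalues of $D+tq^De^u$. The polar part of this at $0$ is
$\sum_r\lambda_0^r/(r\zeta^r)$. So the powers of $\lambda_0$ are admissible. For a large enough bound the
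truncation does not affect $\lambda_0$, whose eigenvector has bounded support.

Finally, let $v=\sum q^{j/2}w_jx^j/j$. Then $e^{-v}(D+tq^De^u)e^v=D+tq^D+w(q^{1/2}x)$, which is conjugate to
\eqref{eq: Lax}. Thus $\lambda_0=\lambda$.
\end{proof}

\subsection{Traces of finite order}
The functionals $Z_N$ come from the expansion of $\lambda$ at $t=0$, and they have infinite order. To get
finite order we expand at infinity.

\begin{thm}\label{thm: integer}
Let $A=\ZZ^2$, and suppose that $\hbar=0$ or that $q$ is not a root of unity. For every $k\ge2$ there is an
$SL_2(\ZZ)$-invariant trace $W_k$ of order $k$ which equals $\mu$ on $k$-tuples. For $\hbar\ne0$, the number
$\hbar^{k-r}W_k(a_1,\dots,a_r)$ is a rational function of $q^{1/2}$. On horizontal vectors $a_i=(j_i,0)$ it is
the coefficient of $s^k$ in $\partial_{w_{j_1}}\cdots\partial_{w_{j_r}}\cW(0)$, where
\begin{equation}\label{eq: ILW}
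\cW=-\oint\log(1-sy),\qquad y=w+\frac D{q^D-1}\log(1-sy),
\end{equation}
and the operator $D/(q^D-1)$ is taken to be zero on constants.
\end{thm}

\begin{proof}
First treat $q^{1/2}$ as an indeterminate. Let $t(\lambda)$ be the inverse function of $\lambda(t,w)=t+\varphi(t)$.
By Lagrange inversion,
\[
\cW:=\log\frac\lambda{t(\lambda)}=-\sum_{r\ge1}\frac{(-1)^r}{r!}\,\partial_\lambda^{\,r-1}\frac{\varphi(\lambda)^r}\lambda .
\]
So $\cW$ is admissible by Lemma \ref{lem: eigenvalue}. Write the eigenfunction as $e^v$, and put $s=1/\lambda$ and
$y=w+Dv$. The eigenvalue equation becomes $(q^D-1)v-\cW=\log(1-sy)$, which gives \eqref{eq: ILW}.

The part of $\cW$ of degree $r$ in $w$ is $s^r\oint w^r/r+O(s^{r+1})$. Hence the functional given by the coefficient
of $s^k$ vanishes in degrees above $k$, and equals $(k-1)!$ in degree $k$. By Lemma \ref{lem: reduction} its extension
also vanishes in degrees above $k$. Its values have poles only at $q=0$ and at roots of unity. Dividing by $\hbar^k$
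we obtain $W_k$.

For $\hbar=0$ we work over $\QQ[[\hbar]]$ in the variables $F_a$, that is, we replace $w$ by $\hbar w$. Put
$t=\kappa-1/\hbar$. Then $\epsilon=(\lambda-t)/\hbar$ is an eigenvalue of
\[
\kappa\,\frac{q^D-1}\hbar-\frac{q^D-1-\hbar D}{\hbar^2}+w .
\]
Its expansion in $1/\kappa$ has coefficients in $\QQ[[\hbar]]$, and Lemma \ref{lem: reduction} holds over this ring.
So we may set $\hbar=0$ in the extensions of all powers of $\epsilon$. The operator becomes $\kappa D-D^2/2+w$.
Put $\zeta^2=\kappa^2-2\epsilon$ and $p=\kappa-Dv$, where $e^v$ is the eigenfunction. Then
\[
p^2-Dp=\zeta^2+2w,\qquad\kappa=\oint p .
\]
By Lagrange inversion again, each coefficient of $\kappa$ as a series in $1/\zeta$ extends to a functional vanishing
on brackets. The coefficient of $\zeta^{1-2k}$ is homogeneous of weight $2k$, if $w$ has weight $2$ and $D$ has weight
$1$. So it equals $2^k\binom{1/2}k\oint w^k$ plus terms of lower degree. A multiple of it gives $W_k$.

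In both cases $W_k$ and $\mu$ agree on horizontal $k$-tuples. In degree $k$, both vanish on the lowest degree parts of
brackets. For $\mu$ this holds because it is a symmetrized constant term of $z^{a_1}\cdots z^{a_k}$, and the constant
term of a commutator is zero; the case $\hbar=0$ follows by continuity. The degree $k$ part of Lemma
\ref{lem: reduction} now shows that $W_k=\mu$ on all $k$-tuples.
\end{proof}

\begin{rem}
Formula \eqref{eq: ILW} and the proof of Lemma \ref{lem: reduction} compute every value of $W_k$ in finitely many
steps. The operator \eqref{eq: Lax} is the known Lax operator of the intermediate long wave hierarchy (see \cite{BR}),
and the equation for $p$ is the Riccati equation of the KdV hierarchy.
\end{rem}

\begin{ex}\label{ex: three}
For $b$ of lattice length $j$, formula \eqref{eq: ILW} gives $W_3(b,-b)=-\frac j\hbar\coth\frac{j\hbar}2$. Such a term
is unavoidable. Take $a=(0,1)$, $b=(-j,0)$, $c=(j,-1)$, and let $W$ have order $3$ and equal $\mu$ on triples. By Lemma
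\ref{lem: beta}, the equation $W(\{F_a,F_bF_c\})=0$ reads
\[
[j]\bigl(W(c,-c)-W(b,-b)\bigr)=\sum_{i=1}^{j-1}[i][j-i].
\]
If $q$ is a root of unity of order $j>1$, the left side vanishes, while the right side equals $2jq^{j/2}/\hbar^2$.
So Theorem \ref{thm: integer} fails for such $q$.
\end{ex}

\section{Traces for real slopes}
\label{sec: real}
In this section $A=\RR^2$. We integrate over rational Calogero--Moser spaces of $N$ particles and expand the result at $N=0$.

For a function $U$ of $r$ vectors put
\[
\cB_r(a,b)U=\frac1{r!}\int_{c_1+\dots+c_r=a+b}\beta(a,b;c)\,U(c)\,dc .
\]
Write $c_j=u_{j1}a+u_{j2}b$, let $e_1,e_2$ be the standard basis, and indicate the value of the parameter by a
subscript of $\beta$. Lemma \ref{lem: beta} gives
\begin{equation}\label{eq: B}
\cB_r(a,b)U=\frac{(a\times b)^{2r-1}}{r!}\int\beta_{\hbar\,a\times b}(e_1,e_2;u_1,\dots,u_r)\,U(c)\,du ,
\end{equation}
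an integral over a fixed bounded set. So $\cB_r$ preserves continuous functions and entire functions, and it
makes sense for formal power series.

\subsection{Calogero--Moser spaces}
Let $\hbar\ne0$ and $N\ge2$. Let $C_N$ be the space of pairs of traceless $N\times N$ matrices with
$\rank([X,Y]+\hbar)=1$, modulo conjugation. Let $O_N$ be the Poisson algebra of symmetric polynomials in
$v_1,\dots,v_N\in\CC^2$ with $\sum v_l=0$. We use the following facts.
\begin{enumerate}
\item[(a)] $C_N$ is a smooth irreducible affine variety of dimension $2N-2$, with symplectic form $\Tr dX\wedge dY$
\cite{W}.
\item[(b)] For the filtration by degree in $X,Y$, the associated graded ring of $\CC[C_N]$ is $O_N$, by restriction
to diagonal matrices. Moreover $H^{2N-2}(C_N;\CC)\cong\CC$ \cite{EG}.
\item[(c)] Every homogeneous element of $O_N$ of positive degree is a sum of Poisson brackets \cite{ES}.
\end{enumerate}
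Put $X(a)=a_1X+a_2Y$ and $T(a)=\Tr e^{X(a)}$.

\begin{lem}\label{lem: CM}
On $C_N$ we have an equality of formal power series in $a,b$:
\[
(a\times b)\Tr\bigl(e^{X(a)}e^{X(b)}\bigr)=\sum_{r\ge1}(-\hbar^2)^{r-1}\,\cB_r(a,b)\,T(c_1)\cdots T(c_r).
\]
\end{lem}

\begin{proof}
The group $GL_2(\RR)$ acts on pairs $(X,Y)$, multiplying $\hbar$ by the determinant. By \eqref{eq: B} it therefore
suffices to compare the homogeneous components of the two sides at $a=(-1,0)$, $b=(0,1)$. By density we may take
$X=\mathrm{diag}(x_j)$, $Y_{jj}=y_j$ and $Y_{jl}=\hbar/(x_j-x_l)$.

For a large integer $M$ put $\tilde\hbar=\hbar/M^2$, $\tilde q=e^{\tilde\hbar}$, $\tilde x_j=e^{x_j/M}$, and
\[
\tilde X=\mathrm{diag}(\tilde x_j),\qquad
\tilde Y_{jl}=\frac{(\tilde q^{1/2}-\tilde q^{-1/2})\,\tilde x_l\,e^{y_l/M}}{\tilde q^{1/2}\tilde x_j-\tilde q^{-1/2}\tilde x_l}.
\]
This pair satisfies \eqref{eq: rank} for $\tilde q$, and $\tilde Y=1+Y/M+O(M^{-2})$. By the Lie product formula along
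the words $X_c$, the difference between $-F_{Mc}(\tilde X,\tilde Y)/\tilde\hbar^2$ and $T(c)$ tends to zero, uniformly
for bounded $c$ and $\hbar$.

Apply Proposition \ref{prop: twist} to the vectors $Ma$ and $Mb$, and divide by $-\tilde\hbar^2M^2$. The derivative
side tends to $-\Tr(e^{-X}e^Y)$. On the bracket side we have
$\beta_{\tilde\hbar}(Ma,Mb;Mc)=M^{2r}\beta_\hbar(a,b;c)$. So its part of degree $r$ is a Riemann sum converging to the
$r$-th term of the lemma. This part is divisible by $\hbar^{2r-2}$, so each Taylor coefficient in $\hbar$ involves
finitely many $r$.

We obtain the desired identity as a power series in $\hbar$. The scaling $(x,y,\hbar)\mapsto(\eps x,\eps y,\eps^2\hbar)$
separates its homogeneous components, each of which is polynomial in $\hbar$.
\end{proof}

\subsection{Interpolation in the number of particles}
Put $\tau(a)=T(a)/N$ and $s=-N\hbar^2$. For traceless matrices,
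\[
\{T(a),T(b)\}=(a\times b)\bigl(\Tr e^{X(a)}e^{X(b)}-T(a)T(b)/N\bigr).
\]
Multiply the Poisson bracket of $C_N$ by $N$. Then Lemma \ref{lem: CM} gives
\begin{equation}\label{eq: tau}
\{\tau(a),\tau(b)\}=\sum_{r\ge1}s^{r-1}\cB_r(a,b)\,\tau(c_1)\cdots\tau(c_r)-(a\times b)\,\tau(a)\tau(b).
\end{equation}
Write $\tau(a)=1+\sum_{i+j\ge2}\tau_{ij}a_1^ia_2^j$. The corresponding coefficients of \eqref{eq: tau} define a
$\CC[s,\hbar]$-linear biderivation of the polynomial ring $\mathcal S=\CC[s,\hbar][\tau_{ij}]$. The map
$\mathcal S\to\CC[C_N]$ respects brackets, and it is onto by (b).

\begin{lem}\label{lem: average}
Every $f\in\mathcal S$ is congruent, modulo sums of brackets, to a unique element $\langle f\rangle\in\CC[s,\hbar]$.
\end{lem}

\begin{proof}
Give $\tau_{ij}$, $\hbar$, $s$ the weights $i+j$, $2$, $4$. The bracket is homogeneous. At $s=\hbar=0$ it becomes
$(a\times b)(\tau(a+b)-\tau(a)\tau(b))$. The substitution $\tau(a)\mapsto\frac1N\sum_le^{a\cdot v_l}$ takes this to
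$N$ times the bracket of $O_N$, and it is bijective in weights at most $N$. So by (c), every element of $\CC[\tau_{ij}]$
of positive weight is a sum of brackets modulo $(s,\hbar)$. Existence follows by induction on the weight.

Multiplication by the Liouville form maps $\CC[C_N]$ onto $H^{2N-2}(C_N;\CC)\ne0$ and annihilates brackets. By what we
have just proved, the image of $1$ spans this space, so it is non-zero. Hence an element of $\CC[s,\hbar]$ that is a sum
of brackets vanishes at $s=-N\hbar^2$ for all $N\ge2$ and $\hbar\ne0$. It is therefore zero.
\end{proof}

The proof shows that $\langle\cdot\rangle$ specializes to the unique functional on $\CC[C_N]$ that annihilates
brackets and takes $1$ to $1$. So identities for $\langle\cdot\rangle$ can be checked on the spaces $C_N$. Put
\[
U_r(b_1,\dots,b_r)=\langle\tau(b_1)\cdots\tau(b_r)\rangle .
\]
This formal power series is $SL_2$-invariant, so it equals its constant term $1$ on collinear tuples. We have
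$\langle\{\tau(a),\prod_j\tau(b_j)\}\rangle=0$. When $a+\sum b_j=0$ the last terms of \eqref{eq: tau} cancel, and we get
\begin{equation}\label{eq: formal trace}
\sum_{j=1}^r\sum_{l\ge1}s^{l-1}\,\cB_l(a,b_j)\,U_{r+l-1}(c_1,\dots,c_l,b_1,\dots,\widehat{b_j},\dots,b_r)=0 .
\end{equation}

\begin{defn}
For $2\le r\le k$, let $W_k(b_1,\dots,b_r)$ be $(k-1)!$ times the coefficient of $s^{k-r}$ in $U_r$, restricted to
balanced tuples. On longer tuples put $W_k=0$.
\end{defn}

By \eqref{eq: formal trace}, $W_k$ satisfies the trace equations as a formal power series, for every $\hbar\in\CC$.

\subsection{Convergence and uniqueness}

\begin{thm}\label{thm: real}
Let $A=\RR^2$ and $\hbar\in\CC$. For every $k\ge2$, $W_k$ is an entire function of the slopes. It is a trace of order
$k$, and it equals $\mu$ on $k$-tuples. The weights $W_2,W_3,\dots$ form a basis of the space of continuous traces.
\end{thm}

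\begin{proof}
For a symmetric function or power series $U$ on balanced $r$-tuples put
\[
\partial U(a;b_1,\dots,b_r)=\sum_j[a\times b_j]\,U(b_1,\dots,b_j+a,\dots,b_r).
\]
Let $e$ be an auxiliary vector, and let $e^i$ stand for $i$ copies of it. By definition,
\begin{multline*}
(i+1)[b\times e]\,U(e^i,b,c_1,\dots,c_l)=\partial U(b-e;e^{i+1},c_1,\dots,c_l)\\
-\sum_j[(b-e)\times c_j]\,U(e^{i+1},c_1,\dots,c_j+b-e,\dots,c_l).
\end{multline*}
Apply this for $i=0,\dots,r-2$. We find that $\Pi\cdot U(b_1,\dots,b_r)$ is a linear combination, with entire
coefficients, of values of $\partial U$ and of $U(e^{r-1},-(r-1)e)$. Here $\Pi$ is a product of factors $[b_I\times e]$
with $I$ proper and non-empty.

Let $U$ be the part of $W_k$ on $r$-tuples, and use descending induction on $r$. The trace equation expresses
$\partial U$ through the operators $\cB_l$, $l\ge2$, applied to the parts on longer tuples. So $\partial U$ is entire.
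Since $U$ is constant on collinear tuples, $\Pi U$ is entire as well. The meromorphic function $(\Pi U)/\Pi$ does not
depend on $e$. Hence it is holomorphic outside the subspaces $b_I=0$. These have codimension two, so it is entire.
Its Taylor series is $U$.

For $r=k$, the function $U-\mu$ is annihilated by $\partial$ and vanishes on collinear tuples, so it is zero.

Finally, let $W$ be a continuous trace of order at most $k$, and fix $e\ne0$. Subtracting a multiple of $W_k$, we may
assume that $W(e^{k-1},-(k-1)e)=0$. Then $W$ vanishes on a dense set of $k$-tuples, hence on all of them. Induction on
$k$ completes the proof.
\end{proof}

\begin{ex}
We have $W_3(a,b,c)=2\cosh(\hbar\,a\times b/2)$, and $W_k(b,-b)=0$ for $k>2$. Let $\hbar=0$. Then
\[
\cB_2(a,b)1=(a\times b)^3\int_{0<v<u<1}v(1-u)\,du\,dv=\frac{(a\times b)^3}{24}.
\]
Here $W_4=6$ on quadruples, and the trace equation gives $W_4(a,b,c)=\frac34(a\times b)^2$.
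\end{ex}

\section{Enumeration of curves of arbitrary genus}
\label{sec: enumeration}

\subsection{Descendant invariants}
Suppose that the vertex $z_i$ carries the weight $W_{k_i}$. We assign to it the genus $k_i-\val z_i$. A rigid graph has
$b_1(\G)=\sum\val z_i-m-n+1$. So all curves in the count have the same total genus $g$, given by
\begin{equation}\label{eq: genus}
\sum_{i=1}^m(k_i-1)=n+g-1 .
\end{equation}
This is the dimension condition for the descendants $\psi^{k_i-2}$ of point classes. Combining Theorems
\ref{thm: invariance}, \ref{thm: integer}, \ref{thm: real} and Proposition \ref{prop: converse}, we arrive at the main result.

\begin{thm}\label{thm: main}
Let $A=\RR^2$ and $\hbar\in\CC$. Alternatively, let $A=\ZZ^2$ and suppose that $\hbar=0$ or that $q$ is not a root of unity.
\begin{enumerate}
\item For every $\Delta$, every $g\ge0$ and all $k_1,\dots,k_m\ge2$ satisfying \eqref{eq: genus}, the weighted count
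$N_\Delta(W_{k_1},\dots,W_{k_m};\bp)$ of curves of genus $g$ does not depend on the points $\bp$ in general position.
\item Let $A=\RR^2$ and let $W$ be a continuous weight. All the counts $N_\Delta(W,W_{k_2},\dots,W_{k_m};\bp)$ are
independent of $\bp$ in general position if and only if $W$ is a linear combination of the $W_k$.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier counts}
For $g=0$ all graphs are trees and $\val z_i=k_i$, so only the values \eqref{eq: mu} enter. For sufficiently general
points the unmarked vertices are then trivalent. If all $k_i=2$, we recover the Lie-weighted count of \cite{LP}, up to
the normalization of quantum numbers. If $\Delta$ is integral, we recover the invariants of \cite{BS}, up to a
normalizing factor.

If all $k_i=2$ and $g$ is arbitrary, the case $A=\ZZ^2$ is the Block--G\"ottsche count \cite{BG,IM}, again up to
normalization. The case $A=\RR^2$ is its continuous analogue: it is the weighted volume of the $2g$-dimensional family of
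pseudotropical curves of genus $g$ through $n+g-1$ points.

\end{document}
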